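\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lo}{\underline{\alpha}}
\newcommand{\hi}{\overline{\alpha}}
\newcommand{\dd}{\mathrm{d}}

\title{Pricing and Social Learning: A Short Proof of the Vanishing Likelihood Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Arieli, Koren and Smorodinsky showed that when two myopic firms set the prices in the herding model, the market learns which product is better if signals are unbounded. With bounded signals it does so exactly when the density of private beliefs vanishes at both ends of its support. We give a short, elementary proof that covers all mixed equilibria. Learning follows from one inequality: the expected movement of the public belief is at least the product of the firms' profits and the variance of the consumer's posterior. Failure of learning follows from letting the trailing firm halve its price. We take no limits of equilibria and no derivatives of payoffs, and the proof extends to arbitrary signal distributions.
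\end{abstract}

\section{Introduction}

Two firms sell competing products, and nobody knows which is better. Consumers arrive one at a time. Each has some private information and sees what earlier consumers bought and at what prices. Does such a market discover the better product?

With fixed prices, it is sure to do so only when signals are unbounded \cite{SS}. Arieli, Koren and Smorodinsky \cite{AKS19,AKS22}, henceforth AKS, found that price competition changes the answer. Bounded signals suffice if the most extreme consumers are rare, a condition they call \emph{vanishing likelihood}. If such consumers are common, a firm that is far enough ahead lowers its price to serve them too, and purchases stop conveying information.

The difficulty in proving this is that firms may randomize. It is not enough to show that each firm sometimes sells. If the realized prices always handed the whole market to one firm or the other, purchases would reveal nothing. Moreover, the information revealed must be bounded below uniformly over equilibria and over nearby beliefs. For the converse, every mixed equilibrium in which the trailing firm sells must be excluded.

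Our proof has three steps, all concerning a single period.
\begin{enumerate}
\item \emph{Profits force information to be revealed.} Let $\mu$ and $\mu'$ be the public beliefs before and after the period, $q$ the consumer's posterior, and $\pi_0,\pi_1$ the expected profits. In every equilibrium,
\[
\E|\mu'-\mu|\ \ge\ \pi_0\,\pi_1\Var(q).
\]
\item \emph{If extreme consumers are rare, both firms make a profit.} One firm's guaranteed profit is a floor on its price, and the rival's best reply to that floor is a floor on the rival's profit. Both floors are continuous in $\mu$ and do not depend on the equilibrium.
\item \emph{If they are common, a strong leader serves everyone.} Otherwise, since the trailing firm does not gain by halving its price, it must already take many consumers from the leader when the leader's price is highest. The leader cannot afford that loss.
\end{enumerate}
Martingale convergence then gives the theorem.

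\subsection{Related Literature}

The herding model is due to Banerjee \cite{Ban} and to Bikhchandani, Hirshleifer and Welch \cite{BHW}. Smith and S\o rensen \cite{SS} identified the role of unbounded signals. From them comes the principle that the public belief can converge only to a point at which actions cease to move it. Moscarini and Ottaviani \cite{MO} solved the one-period duopoly with binary signals, and Bose et al.\ \cite{BOOV} studied dynamic pricing by a monopolist.

The model and Theorem~\ref{thm:main} belong to AKS, and so do several ideas used below. These are the reduction to a stage game, the price at which the leader just deters its rival, the gain from exceeding that price under vanishing likelihood, and the rival's entry at a small price. AKS also examine the leader's highest price, a familiar device in mixed-strategy price competition (see, e.g., \cite{OP}). The covariance estimate in our first step is a quantitative form of Chebyshev's association inequality.

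The proof in \cite{AKS19} passes through more than a dozen auxiliary statements. It obtains uniformity from a weak limit of equilibria, and it obtains deterrence by differentiating a mixed-strategy payoff along a sequence of priors that tends to one. Our first two steps replace the former argument, and our third replaces the latter. We need no classification of equilibria, no distinction between full and non-full markets, and no likelihood-ratio ordering. We also cover two cases whose proofs are omitted in \cite{AKS19}: the uniform bound for unbounded signals, and signals without a density. These comparisons refer to the 2019 text. We have not checked the proofs in the journal version \cite{AKS22}, where the condition is called \emph{vanishing margins}, and we know of no proof by other authors.

Section~\ref{sec:model} states the model and the theorem. Section~\ref{sec:proof} derives the theorem from a result on the stage game, which is proved in full in Appendix~\ref{app:stage}. Section~\ref{sec:discussion} and Appendix~\ref{app:general} treat general signals and are not needed for the main theorem. Section~\ref{sec:summary} concludes.

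\section{Social Learning with Myopic Firms}\label{sec:model}

The state $\omega\in\{0,1\}$ is unobserved, and $\Prob(\omega=0)=\mu_0\in(0,1)$. The product of Firm $\omega$ is worth $1$ and the other product is worth $0$. At each date $t\ge1$ the firms observe the history $h_t$ of past prices and actions. They then post prices $\tau_0,\tau_1\in[0,1]$ simultaneously, possibly at random. Consumer $t$ observes $h_t$, the prices and a private signal $s_t$, and chooses $a\in\{0,1,e\}$. Buying from Firm $i$ gives him $\mathbf 1\{\omega=i\}-\tau_i$ and gives that firm $\tau_i$. Exit, denoted $e$, gives him $0$, and a firm that does not sell earns $0$. Given $\omega$, the signals are independent with law $F_\omega$, where $F_0$ and $F_1$ are mutually absolutely continuous.

\begin{definition}
A strategy profile is a \emph{myopic equilibrium} if, at every date and almost every history, each firm maximizes its expected current profit and the consumer's rule is optimal at every pair of prices.
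\end{definition}

The \emph{public belief} is $\mu_t=\Prob(\omega=0\mid h_t)$. By mutual absolute continuity it lies in $(0,1)$ almost surely. The martingale convergence theorem gives the following.

\begin{observation}\label{obs:mart}
The sequence $\mu_t$ converges almost surely and in $L^1$ to $\mu_\infty=\Prob(\omega=0\mid h_1,h_2,\dots)$. In particular, $\Prob(\omega=0,\ \mu_\infty=0)=\Prob(\omega=1,\ \mu_\infty=1)=0$.
\end{observation}

\begin{definition}
\emph{Asymptotic learning holds} if $\mu_\infty=\mathbf 1\{\omega=0\}$ almost surely, for every prior and every myopic equilibrium. It \emph{never holds} if $\Prob(0<\mu_\infty<1)>0$ for every prior and every myopic equilibrium.
\end{definition}

Let $p=\dd F_0/\dd(F_0+F_1)$ be the \emph{private belief}, and put $G_\omega(x)=F_\omega(p<x)$. Let $\lo$ and $\hi$ be the smallest and largest points of the common support of $G_0$ and $G_1$. Signals are \emph{unbounded} if $\lo=0$ and $\hi=1$, and \emph{bounded} if $\lo>0$ and $\hi<1$.

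\subsection{The Characterization}

Until Section~\ref{sec:discussion} we keep the regularity assumption of AKS.

\begin{assumption}\label{ass}
Each $G_\omega$ has a density $g_\omega$ that is continuous on $[\lo,\hi]$.
\end{assumption}

\begin{definition}
Signals exhibit \emph{vanishing likelihood} if $g_1(\lo)=g_0(\hi)=0$.
\end{definition}

\begin{theorem}[AKS]\label{thm:main}
Asymptotic learning holds when signals are unbounded, and when they are bounded and exhibit vanishing likelihood. It never holds when they are bounded and do not exhibit vanishing likelihood.
\end{theorem}

Call the lower end \emph{thick} if $\lo>0$ and $g_1(\lo)>0$, and the upper end \emph{thick} if $\hi<1$ and $g_0(\hi)>0$. An end that is not thick is \emph{thin}. In the first sentence of the theorem both ends are thin, and in the second at least one is thick. Exchanging the labels $0$ and $1$ exchanges the two ends, so it suffices to study the lower one.

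\section{Proof of the Main Result}\label{sec:proof}

Let $\Gamma(\mu)$ be the one-period game with prior $\mu\in(0,1)$. Its equilibria are defined as above, so the consumer is optimal at every pair of prices. Write $\mu'=\Prob(\omega=0\mid\tau_0,\tau_1,a)$ for the belief at the end of the period. By definition, play at almost every history $h_t$ of a myopic equilibrium is an equilibrium of $\Gamma(\mu_t)$, with $\mu'=\mu_{t+1}$.

\subsection{The Stage Game $\Gamma(\mu)$}

The consumer's posterior is $q=B_\mu(p)$, where
\[
B_\mu(x)=\frac{\mu x}{\mu x+(1-\mu)(1-x)}.
\]
Its distribution function $H(v)=\Prob(q<v)$ satisfies
\begin{equation}\label{eq:H}
H(B_\mu(x))=\mu G_0(x)+(1-\mu)G_1(x).
\end{equation}
The lowest posterior is $\ell=B_\mu(\lo)$, so $H(v)>0$ exactly when $v>\ell$. Put $d=2\ell-1$. This is the price of Firm~0 at which a consumer with posterior $\ell$ is indifferent between its product and a free product from Firm~1.

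The consumer compares $q-\tau_0$, $1-q-\tau_1$ and $0$. He buys from Firm~0 if $q>\theta_0$, buys from Firm~1 if $q<\theta_1$, and exits if $q$ lies between the two, where
\begin{equation}\label{eq:theta}
\theta_0=\max\Big\{\tau_0,\ \frac{1+\tau_0-\tau_1}{2}\Big\},\qquad
\theta_1=\min\Big\{1-\tau_1,\ \frac{1+\tau_0-\tau_1}{2}\Big\}.
\end{equation}
Ties have probability zero, so the demands are
\[
D_0(\tau_0,\tau_1)=1-H(\theta_0),\qquad D_1(\tau_0,\tau_1)=H(\theta_1).
\]
They satisfy $D_0+D_1\le1$ and are jointly continuous in $(\mu,\tau_0,\tau_1)$. Each is nonincreasing in the firm's own price and nondecreasing in its rival's. In an equilibrium, $\tau_0$ and $\tau_1$ are independent of each other and of the state and the signal. We write $\pi_i=\E[\tau_iD_i]$ for the equilibrium profits.

\begin{theorem}\label{thm:stage}
\leavevmode
\begin{enumerate}
\item If both ends are thin, there is a continuous function $w:(0,1)\to(0,\infty)$ such that $\E|\mu'-\mu|\ge w(\mu)$ for every $\mu$ and every equilibrium of $\Gamma(\mu)$.
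\item If the lower end is thick, there is $\bar\mu<1$ such that, for every $\mu>\bar\mu$ and every equilibrium of $\Gamma(\mu)$, Firm~0 sells with probability one.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:stage}.

\subsection{Proof of Theorem \ref{thm:main}}

Fix a prior and a myopic equilibrium. Suppose first that both ends are thin. By Theorem~\ref{thm:stage} and Observation~\ref{obs:mart},
\[
\E\,w(\mu_t)\le\E|\mu_{t+1}-\mu_t|\longrightarrow0 .
\]
By Fatou's lemma, $\liminf_t w(\mu_t)=0$ almost surely. On the event $0<\mu_\infty<1$ we have $\liminf_t w(\mu_t)\ge w(\mu_\infty)>0$, so this event is null. Observation~\ref{obs:mart} now gives $\mu_\infty=\mathbf 1\{\omega=0\}$ almost surely.

Suppose next that one end, say the lower, is thick. Whenever $\mu_t>\bar\mu$ the consumer's action is certain, so $\mu_{t+1}=\mu_t$. The public belief therefore either stays at or below $\bar\mu$ forever, or stops at a value below one. Hence $\mu_\infty<1$ almost surely. In state $0$ we also have $\mu_\infty>0$ almost surely. Thus $0<\mu_\infty<1$ almost surely in state $0$, and this state has probability $\mu_0>0$. \qed

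\section{Discussion: General Signals}\label{sec:discussion}

The proof makes little use of Assumption~\ref{ass}. Without it, call the lower end thick if
\[
\lo>0\quad\text{and}\quad\liminf_{x\downarrow\lo}\frac{G_0(x)}{x-\lo}>0 ,
\]
and define a thick upper end by exchanging the labels. For bounded signals, thinness of both ends is then the general form of vanishing likelihood proposed in \cite[Section~5.1]{AKS19}, where the corresponding result is stated without proof.

\begin{theorem}\label{thm:general}
Let $F_0$ and $F_1$ be any mutually absolutely continuous distributions, and allow consumers to break ties in any way. If both ends are thin, asymptotic learning holds. Otherwise it never holds.
\end{theorem}

This covers finite signal spaces, atoms at the ends of the support, and signals bounded on one side only. Appendix~\ref{app:general} gives the changes needed in the proof.

\section{Summary}\label{sec:summary}

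The characterization of AKS can be proved without describing the equilibria of the stage game. As long as both firms earn a profit, the public belief must move. Thin ends keep both profits locally bounded away from zero, while a thick end lets a strong leader take the whole market. The argument concerns myopic firms, and we make no claim about the separate results of AKS for farsighted ones.

\appendix

\section{Proof of Theorem \ref{thm:stage}}\label{app:stage}

\subsection{Preliminaries}

Given an equilibrium of $\Gamma(\mu)$, let $T_i$ be the highest price in the support of Firm $i$'s strategy. Put $D_0^*(r)=D_0(T_0,r)$ and $D_1^*(r)=D_1(r,T_1)$. Demand is nonincreasing in own price, and $T_i$ is a best reply because payoffs are continuous. Hence, for almost every $\tau_0$ and every $r\in[0,1]$,
\begin{equation}\label{eq:top}
D_0(\tau_0,r)\ge D_0^*(r),\qquad\text{and}\qquad \pi_0=T_0\,\E D_0^*(\tau_1).
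\end{equation}
The same holds for Firm~1.

We next express thickness in terms of $H$.

\begin{lemma}\label{lem:tail}
Let $\lo>0$. If the lower end is thin, then for every $\mu$ there is $y\in(0,1-\ell]$ with $H(\ell+y)<2y$. If it is thick, then for all $\mu$ close enough to one,
\begin{equation}\label{eq:steep}
H(\ell+y)\ge12y\qquad\text{for all }y\in[0,1-\ell].
\end{equation}
\end{lemma}

\begin{proof}
For $x\in(\lo,1]$ let $R(x)=G_0(x)/(x-\lo)$. This ratio is bounded away from zero outside any neighborhood of $\lo$. Since $\dd F_1/\dd F_0=(1-p)/p$, its limit at $\lo$ is $g_0(\lo)=g_1(\lo)\,\lo/(1-\lo)$. So the lower end is thick exactly when $\inf R>0$.

Write $\ell+y=B_\mu(x)$, so that $y$ ranges over $(0,1-\ell]$ as $x$ ranges over $(\lo,1]$. Then
\[
y=\frac{\mu(1-\mu)(x-\lo)}{N(x)N(\lo)},\qquad\text{where } N(x)=\mu x+(1-\mu)(1-x)\in[\mu\lo,\,1].
\]
Since $\dd F_1/\dd F_0\le1/\lo$, equation \eqref{eq:H} places $H(\ell+y)$ between $\mu G_0(x)$ and $G_0(x)/\lo$. Therefore
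\[
\frac{\mu^2\lo^2}{1-\mu}\,R(x)\ \le\ \frac{H(\ell+y)}{y}\ \le\ \frac{R(x)}{\lo\,\mu(1-\mu)} .
\]
The upper bound gives the first claim and the lower bound gives the second.
\end{proof}

\subsection{Profits and Information}

\begin{proposition}\label{prop:info}
Every equilibrium of $\Gamma(\mu)$ satisfies $\E|\mu'-\mu|\ge\pi_0\pi_1\Var(q)$.
\end{proposition}

\begin{proof}
Let $Z=\mathbf 1\{a=0\}-D_0$. If $a=0$, then $q\ge\theta_0$ and $Z=1-D_0\ge D_1$. Otherwise $q\le\theta_0$ and $Z=-D_0$. As $|q-\theta_0|\le1$, in both cases
\[
(q-\theta_0)Z\ge D_0D_1\,(q-\theta_0)^2 .
\]
The variable $Z$ is a function of the prices and the action, satisfies $|Z|\le1$, and has mean zero given the prices. Also $\mu'=\E[q\mid\tau_0,\tau_1,a]$. Hence
\[
\E|\mu'-\mu|\ \ge\ \E[(\mu'-\mu)Z]=\E[(q-\mu)Z]=\E[(q-\theta_0)Z]\ \ge\ \Var(q)\,\E[D_0D_1].
\]
The last step uses that $q$ is independent of the prices, so that $\E[(q-\theta_0)^2\mid\tau_0,\tau_1]\ge\Var(q)$. Finally, by \eqref{eq:top} and the independence of the two prices,
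\[
\E[D_0D_1]\ \ge\ \E[D_0^*(\tau_1)D_1^*(\tau_0)]=\E D_0^*(\tau_1)\;\E D_1^*(\tau_0)\ \ge\ \pi_0\pi_1 .\qedhere
\]
\end{proof}

\subsection{A Thin End}

\begin{proposition}\label{prop:floor}
If the lower end is thin, there is a continuous function $W_1:(0,1)\to(0,\infty)$ such that $\pi_1\ge W_1(\mu)$ in every equilibrium of $\Gamma(\mu)$.
\end{proposition}

\begin{proof}
Define
\[
V(\mu)=\max_{\tau\in[0,1]}\tau D_0(\tau,0),\qquad W_1(\mu)=\max_{r\in[0,1]}r\,D_1(V(\mu),r).
\]
Both are continuous, being maxima of jointly continuous functions over a compact set. Firm~0 can earn at least $V$ whatever its rival does, so it never charges less than $V$. Hence $\pi_1\ge W_1$.

To show that $W_1>0$, we first check that $V>d$. This is clear if $d<0$. Otherwise $\lo>0$, and we take $y$ from Lemma~\ref{lem:tail}. The price $\tau=d+2y\in(0,1]$ has $\theta_0(\tau,0)=\ell+y$, so
\[
V\ge\tau\big(1-H(\ell+y)\big)\ge d+2y-H(\ell+y)>d .
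\]
It follows that $\theta_1(V,0)=(1+V)/2>\ell$. So $D_1(V,r)>0$ for small $r>0$, and $W_1>0$.
\end{proof}

\subsection{A Thick End}

\begin{proposition}\label{prop:deter}
If \eqref{eq:steep} holds, Firm~0 sells with probability one in every equilibrium of $\Gamma(\mu)$.
\end{proposition}

\begin{proof}
Taking $y=1-\ell$ in \eqref{eq:steep} gives $d\ge5/6$. Any price below $d$ makes $\theta_0<\ell$ and sells surely, so $\pi_0\ge d$. Since $\pi_0\le T_0\Prob(a=0)$, it suffices to prove that $T_0\le d$.

Suppose that $z=T_0-d>0$. Then $\theta_1(T_0,0)>\ell$, so a small positive price lets Firm~1 sell whenever $\tau_0$ is near $T_0$. Thus $\pi_1>0$. Fix any best reply $r$ of Firm~1, which is necessarily positive. Let $L(r)=1-D_0^*(r)$ be the demand that Firm~0 loses at its highest price. Call a price $\tau_0\le T_0$ \emph{contested} if $D_1(\tau_0,r)>0$. Such prices have positive probability, and at each of them
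\begin{equation}\label{eq:contested}
\ell\ \le\ \theta_1(\tau_0,r)\ \le\ \frac{1+T_0-r}{2}=\ell+\frac{z-r}{2}.
\end{equation}
We bound $L(r)$ in two ways.

First, \eqref{eq:contested} shows that $z-r\ge0$, and \eqref{eq:theta} shows that $\theta_0(T_0,r)\ge\ell+(z-r)/2$. By \eqref{eq:steep},
\begin{equation}\label{eq:first}
L(r)\ge H(\theta_0(T_0,r))\ge6(z-r).
\end{equation}

Second, halving $r$ raises $\theta_1$ by at least $r/4$. So at every contested price,
\[
D_1(\tau_0,r/2)\ge H(\ell+r/4)\ge3r .
\]
On the other hand, \eqref{eq:top} gives $D_1(\tau_0,r)\le1-D_0(\tau_0,r)\le L(r)$ for almost every $\tau_0$. If $L(r)<3r/2$, halving the price would more than double Firm~1's demand wherever that demand is positive, and $r$ would not be a best reply. Hence
\begin{equation}\label{eq:second}
L(r)\ge3r/2 .
\end{equation}

Adding \eqref{eq:first} to four times \eqref{eq:second} gives $5L(r)\ge6z$. Almost every $\tau_1$ is a best reply, and $T_0>5/6$. So by \eqref{eq:top},
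\[
\pi_0=T_0\big(1-\E L(\tau_1)\big)\le T_0-\tfrac65T_0z<T_0-z=d ,
\]
which contradicts $\pi_0\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stage}]
If both ends are thin, Proposition~\ref{prop:floor} gives a profit floor $W_1$ for Firm~1 and, after exchanging labels, a floor $W_0$ for Firm~0. The variance of $q$ is continuous in $\mu$, and it is positive because $p$ is not constant. By Proposition~\ref{prop:info}, part~1 holds with $w=W_0W_1\Var(q)$. Part~2 follows from Lemma~\ref{lem:tail} and Proposition~\ref{prop:deter}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

Now let $D_i$ be the probability of a purchase from Firm $i$ under the consumer's actual tie-breaking rule, and put
\[
D_0^-=\Prob(q>\theta_0),\qquad D_1^-=\Prob(q<\theta_1)=H(\theta_1).
\]
Optimality gives $D_i^-\le D_i$, $D_0\le1-H(\theta_0)$ and $D_1\le\Prob(q\le\theta_1)$. Each $\theta_i$ is strictly monotone in $\tau_i$, so $D_i$ is still nonincreasing in own price. Each $D_i^-$ is nondecreasing in the rival's price and, by Fatou's lemma, lower semicontinuous in $(\mu,\tau_0,\tau_1)$. In Lemma~\ref{lem:tail}, the equivalence of thickness with $\inf R>0$ now follows from the definition, and the rest is unchanged. Two further changes are needed.

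\emph{The highest price.} The price $T_0$ need not be a best reply. Choose best replies $u_1\le u_2\le\cdots$ converging to $T_0$ with $\Prob(\tau_0\le u_n)\to1$, taking $u_n=T_0$ if $T_0$ is an atom. Redefine $D_0^*(r)=\lim_nD_0(u_n,r)$, and likewise for Firm~1. Then \eqref{eq:top} holds by monotonicity and bounded convergence. Since $H$ is left-continuous, we also have $1-D_0^*(r)\ge H(\theta_0(T_0,r))$, which is the first inequality in \eqref{eq:first}. The proofs of Propositions~\ref{prop:info} and~\ref{prop:deter} now apply as written.

\emph{The profit floor.} In Proposition~\ref{prop:floor}, replace $D_i$ by $D_i^-$ and maxima by suprema. Again $\pi_1\ge W_1$. When $d\ge0$, every price $\tau<d+2y$ has $D_0^-(\tau,0)\ge1-H(\ell+y)$. Letting $\tau\uparrow d+2y$ gives $V>d$, so $W_1>0$ as before. The function $V$ is lower semicontinuous, as a supremum of such functions. So is $W_1$, because $D_1^-$ is lower semicontinuous and nondecreasing in $\tau_0$.

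Finally, a constant private belief would equal $1/2$ and make both ends thick, so $\Var(q)>0$ when they are thin. Theorem~\ref{thm:stage} therefore holds with $w$ positive and lower semicontinuous. This is all that the proof of Theorem~\ref{thm:main} requires of $w$. \qed

\end{document}
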